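\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{The Monge problem for Liouville quantum gravity metrics
and on the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent Abstract:\\
We solve the Monge problem for the cost $D^p$, where $D$ is the Liouville
quantum gravity metric of any parameter $\gamma\in(0,2)$, or the metric of
the Brownian sphere, and where the initial measure has a density with
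respect to area. Optimal maps always exist for $p>1$. For $p\leq1$ we give
a necessary and sufficient condition. Between two different densities,
optimal maps are never unique. The proof combines the confluence of
geodesics with a Fubini theorem for metric spheres.\\

\noindent R\'esum\'e:\\
Nous r\'esolvons le probl\`eme de Monge pour les puissances de la distance
de la gravit\'e quantique de Liouville et de celle de la sph\`ere
brownienne. La preuve associe la confluence des g\'eod\'esiques \`a un
th\'eor\`eme de Fubini pour les sph\`eres m\'etriques.
\end{small}

\bigskip

Let $\mu$ and $\nu$ be two probability measures on a metric space $(X,D)$,
and let $p>0$. The problem of Monge asks whether the quantity
$$
\int_X D(x,T(x))^p\,d\mu(x)
$$
has a minimum among the Borel maps $T$ which send $\mu$ to $\nu$. A positive
answer is expected only when $\mu$ is diffuse enough, and the usual
assumption is that $\mu$ has a density with respect to the natural volume
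of $X$.

For $p=2$, existence and uniqueness are due to Brenier \cite{Br} in Euclidean
space and to McCann \cite{Mc} on Riemannian manifolds. Other strictly convex
or concave costs were treated by Gangbo and McCann \cite{GaM}. For $p=1$,
existence was proved in \cite{EG,CFM,TW,Am} in Euclidean space, by Feldman
and McCann \cite{FM} on Riemannian manifolds, and by Bernard and Buffoni
\cite{BB} on Finsler manifolds. The limit case $p=\infty$ was solved in
Euclidean space in \cite{CDJ}.

The theory has since reached many singular spaces, see for instance
\cite{BC,GRS,CH,Ke}. These works rest on two properties: geodesics do not
branch, at least generically, and a set of positive volume does not
collapse at once when it is moved along geodesics. Some branching is
allowed in \cite{Sc}, under a curvature condition which still prevents
collapse.

The canonical random surfaces have neither property. These are the Brownian
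sphere, which is the scaling limit of random planar maps \cite{LG2,Mi}, and
more generally the surfaces of Liouville quantum gravity, whose metric was
constructed in \cite{DDDF,GM2}. Their geodesics merge and separate at all
scales \cite{LG1,GM1}. In fact, all the long geodesics which start near a
typical point pass through one common point \cite{AKM,GPS}. To our
knowledge, the existence of optimal maps on these surfaces was not known
for any exponent.

We settle this question for all exponents. The collapse turns out to be
useful. Near a typical point, the cost of sending $x$ to a distant target
depends on $x$ only through one number, its distance $\rho(x)$ to a base
point. Mass can therefore be exchanged for free along the metric spheres
$\{\rho=r\}$. This is enough to replace a plan by a map, provided that the
conditional measures of the volume on these spheres have no atoms. The
main work is to prove this last fact. It plays the part which is played,
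in \cite{CFM,TW,FM,BB}, by the Fubini theorem along transport rays.

\section{Introduction}

We give the result first for random surfaces, and then in a deterministic
form which isolates the geometric input.

\subsection{Optimal transport maps for the Liouville metric}

Fix $\gamma\in(0,2)$. Let $h$ be the Gaussian free field on $\C$, normalized
to have zero average on the unit circle. Its covariance is
$$
G(x,y)=\log\frac{\max(1,|x|)\max(1,|y|)}{|x-y|}.
$$
We write $h_r(x)$ for its average on the circle of center $x$ and radius
$r$. The field determines the Liouville area measure
$$
m=m_h=\lim_{r\to0}r^{\gamma^2/2}e^{\gamma h_r(x)}dx
$$
and the Liouville metric $D=D_h$. The properties that we need are listed in
\ref{convention}.

A \emph{transport plan} is a measure $\pi$ on the product space with
marginals $\mu$ and $\nu$. It is \emph{optimal} for the exponent
$p\in(0,\infty)$ if it minimizes $\int D^p d\pi$, and for $p=\infty$ if it
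minimizes the essential supremum of $D$. A Borel map $T$ is an
\emph{optimal map} if $(\id,T)_\sharp\mu$ is an optimal plan. Maps which
agree $\mu$-almost everywhere are identified. We write $d\nu/d\mu$ for the
density of the absolutely continuous part of $\nu$ with respect to $\mu$.

\begin{thm}\label{main}
Almost surely, the following statements hold for all compactly supported
probability measures $\mu$ and $\nu$ such that $\mu\ll m$.
\begin{itemize}
\item[(i)] For $1<p\leq\infty$, there exists an optimal map $T$. For
$1<p<\infty$, every optimal plan is a weak limit of plans induced by
optimal maps, and is concentrated on $\{(x,y):D(x,y)=D(x,T(x))\}$.
\item[(ii)] For $0<p\leq1$, there exists an optimal map if and only if
$$\mu\{0<d\nu/d\mu<1\}=0.$$
\item[(iii)] Assume that $\nu\ll m$ and $\nu\neq\mu$, and let
$0<p\leq\infty$. Then some optimal plan is not induced by a map. If there
is an optimal map, there are infinitely many.
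\end{itemize}
\end{thm}

The measures may depend on $h$. Points (ii) and (iii) both differ from the
Riemannian case. For example, let $\mu$ and $\nu$ be the normalized
restrictions of $m$ to a disc and to a larger concentric disc. There is no
optimal map for $p=1$, and there are infinitely many for $p=2$.

\subsection{Optimal transport maps in confluent spaces}

Let $(X,D)$ be a geodesic space whose closed balls are compact, and let $m$
be a Radon measure on $X$. Fix $o\in X$ and set $\rho=D(o,\cdot)$.

\begin{defn}
A point $x$ is a \emph{confluence point} if, for each neighborhood $U$ of
$x$, there is a neighborhood $V$ of $x$ on which all the functions
$D(\cdot,y)-D(\cdot,y')$, with $y,y'\notin U$, are constant.
\end{defn}

We call the space $(X,D,m)$ \emph{confluent} if it has the following three
properties.

\medskip\noindent
\textbf{Confluence.} Almost every point, for $m$, is a confluence point.

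\smallskip\noindent
\textbf{Fubini property.} Each Borel set on which $\rho$ is injective is
$m$-negligible.

\smallskip\noindent
\textbf{Non-degeneracy.} Let $p>1$ and $C>0$. Each Borel set whose points
satisfy $|\rho(x)-\rho(x')|\leq C D(x,x')^p$ is $m$-negligible.

\medskip
In particular, the spheres $\{\rho=r\}$ are negligible and $m$ has no atoms.

\begin{thm}\label{abstract}
In a confluent space, statements (i), (ii) and (iii) hold for all compactly
supported probability measures $\mu\ll m$ and $\nu$.
\end{thm}

\subsection{Confluent spaces and random surfaces}

Theorem \ref{main} follows from Theorem \ref{abstract} and from the next
proposition, which is proved in sections \ref{geodesics} and \ref{fubini}.

\begin{prop}\label{lqg}
Almost surely, the space $(\C,D_h,m_h)$, with $o=0$, is confluent.
\end{prop}

Other surfaces are covered because the three properties are local.

\begin{lem}\label{local}
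Assume that $m$-almost every point of $X$ has a neighborhood which is
isometric, by a measure preserving map, to an open subset of a confluent
space. Then $X$ is confluent, for any choice of $o$.
\end{lem}

\begin{proof}
Countably many such neighborhoods cover almost all of $X$. Hence almost
every $x$ corresponds to a confluence point, and is not the base point of
either space. Fix such an $x$, and let $\Sigma$ be a small metric sphere
centered at $x$. For $x'$ near $x$ and $w\in\Sigma$, we can write
$D(x',w)=a(x')+b(w)$. For $y$ beyond $\Sigma$, this gives
$$
D(x',y)=\min_{w\in\Sigma}\big(D(x',w)+D(w,y)\big)
=a(x')+\min_{w\in\Sigma}\big(b(w)+D(w,y)\big).
$$
So $x$ is a confluence point of $X$. Moreover, the functions $\rho$ of the
two spaces both differ from $a$ by constants near $x$. The two remaining
properties thus hold for subsets of a neighborhood of $x$, and we conclude
with a countable covering.
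\end{proof}

\begin{cor}
Theorem \ref{main} also holds on the Brownian sphere with its volume
measure.
\end{cor}

\begin{proof}
Up to constant factors, the Brownian sphere is isomorphic, as a metric
measure space, to the quantum sphere of parameter $\gamma=\sqrt{8/3}$ with
its Liouville metric and area \cite{MS,GM2}. Consider the embedding of the
quantum sphere in a cylinder for which the circle average is maximal on
the central circle \cite[Section 4.5]{DMS}. This circle has zero area. Away
from it, the law of the field modulo constants is locally absolutely
continuous with respect to that of $h$. Adding a constant to the field
multiplies the metric and the area by constants, which does not affect the
three properties. By the locality recalled in (a) below, Lemma \ref{local}
applies.
\end{proof}

\subsection{General convention}\label{convention}

In the plane, $B(x,r)$ is the open Euclidean disc and $A(x,r,s)$ is the
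annulus $\{r<|\cdot-x|<s\}$. The internal metric $D(\cdot,\cdot\,;O)$ is the
infimum of the $D$-lengths of paths contained in $O$. Let $d_\gamma>2$ be
the dimension exponent of \cite{DG}, and set
$$
\xi=\frac{\gamma}{d_\gamma},\qquad Q=\frac2\gamma+\frac\gamma2,\qquad
\alpha=2-\frac{\gamma^2}{2},\qquad
\chi=\xi(Q-\gamma)=\frac{\alpha}{d_\gamma}.
$$
The inequality $0<\chi<\alpha$ will be essential. We use the following
published results.

\begin{itemize}
\item[(a)] \cite{GM2,DFGPS} Almost surely, $D_h$ is a geodesic metric which
induces the usual topology, and its closed balls are compact. For an open
set $O$, the metric $D_h(\cdot,\cdot\,;O)$ is determined by $h|_O$. Almost
surely, for all continuous $f$, we have $D_{h+f}=e^{\xi f}\cdot D_h$, the
metric obtained by weighting $D_h$-length with $e^{\xi f}$. For fixed $r>0$
and $z$, almost surely
$D_h(r\cdot+z,r\cdot+z)=D_{h(r\cdot+z)+Q\log r}$.

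\item[(b)] \cite[Proposition 3.1]{DFGPS} Let $K_1,K_2$ be disjoint compact
connected subsets, not reduced to points, of a connected open set $O$. The
probability that
$$
\frac{D_h(z+rK_1,z+rK_2\,;z+rO)}{r^{\xi Q}e^{\xi h_r(z)}}\notin[1/M,M]
$$
decays faster than any power of $M$, uniformly in $z$ and $r$.

\item[(c)] \cite{DS,FJ} The measure $m_h$ has no atoms, and
$m_{h+f}=e^{\gamma f}m_h$ for continuous $f$. Its expectation $\bar m$ has a
locally bounded density, and for measurable $\Phi\geq0$,
$$
\E\int\Phi(h,x)\,dm_h(x)
=\int\E\,\Phi\big(h+\gamma G(x,\cdot),x\big)\,d\bar m(x).
$$
Almost surely, for $m_h$-almost every $x$, we have
$h_r(x)=(\gamma+o(1))\log(1/r)$ and $m_h(B(x,r))=r^{\alpha+o(1)}$ as
$r\to0$.

\item[(d)] \cite[Proposition 2.1]{HMP}, \cite{DMS} Almost surely,
$h_r(z)-h_r(x)\to0$ as $r\to0$, uniformly for bounded $x$ and
$|z-x|\leq r^2$. The $\sigma$-algebra of germs at a fixed point of $h$
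modulo constants is trivial.

\item[(e)] \cite[Theorem 1.2]{GPS} Almost surely, for each neighborhood $U$
of $0$, there are a neighborhood $U'\subset U$ of $0$ and a point
$z\in U\setminus U'$ such that every $D_h$-geodesic from $U'$ to
$\C\setminus U$ passes through $z$.
\end{itemize}

Recall also that the law of $h$ modulo constants is invariant under
translations and dilations. By the Cameron--Martin theorem, adding a
compactly supported Lipschitz function changes it into an equivalent law.

Section \ref{plan} states the result on plans from which Theorem
\ref{abstract} is derived. Section \ref{geodesics} describes the geometry
near a typical point of $m$, and section \ref{fubini} completes the proof
of Proposition \ref{lqg}. The maps are constructed in section \ref{maps},
which is deterministic.

\section{Transport plans}\label{plan}

Let $\mu$ and $\nu$ have compact supports. For finite $p$, optimal plans
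exist, and any two points $(x,y)$, $(x',y')$ of the support of an optimal
plan satisfy
\begin{equation}\label{mono}
D(x,y)^p+D(x',y')^p\leq D(x,y')^p+D(x',y)^p,
\end{equation}
see \cite[Chapters 4 and 5]{Vi}. If $\mu$ has no atoms, the infimum of the
cost over maps equals its minimum over plans \cite{Pr}. Thus (ii) describes
exactly when the infimum of Monge is attained.

For $p=\infty$ we proceed as in \cite{CDJ}. Let $\pi$ be a weak limit of
optimal plans $\pi_p$ along a sequence $p\to\infty$. For each plan $\pi'$
and each finite $q$,
$$
\|D\|_{L^q(\pi)}=\lim\|D\|_{L^q(\pi_p)}
\leq\limsup\|D\|_{L^p(\pi_p)}\leq\|D\|_{L^\infty(\pi')},
$$
so $\pi$ is optimal for $p=\infty$. The points of its support are limits of
points of the supports of the $\pi_p$. By \eqref{mono}, they satisfy
\begin{equation}\label{monoinf}
\max\big(D(x,y),D(x',y')\big)\leq\max\big(D(x,y'),D(x',y)\big).
\end{equation}

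Let $\mu_\Delta$ be the first marginal of the restriction of a plan $\pi$
to the diagonal. We say that $\pi$ is \emph{sorted} if $\mu_\Delta$ is the
restriction of $\mu$ to a Borel set. This means that almost every point
either keeps all of its mass or sends all of it away. A plan induced by a
map is sorted. The following converse makes no reference to optimality.

\begin{thm}\label{pure}
In a confluent space, let $\pi$ be a sorted plan with first marginal
$\mu\ll m$. Then $\pi$ is a weak limit of plans $(\id,T)_\sharp\mu$ such
that the law of $\big(D(x,T(x)),T(x)\big)$ under $\mu$ equals the law of
$\big(D(x,y),y\big)$ under $\pi$.
\end{thm}

These maps have the same target measure as $\pi$, and the same cost for
all exponents at once. The proof is given in section \ref{maps}.

\section{Geodesics near a typical point}\label{geodesics}

We begin with two deterministic consequences of confluence. Fix a countable
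base of open sets of $X$.

\begin{defn}
A product $V\times W$ of two sets of the base is a \emph{split rectangle}
if $D(V,W)>\diam V$ and if there is a function $b$ on $W$ such that
$$
D(x,y)=\rho(x)+b(y)\qquad\text{for all }(x,y)\in V\times W.
$$
\end{defn}

\begin{lem}\label{split}
Let $x\neq o$ be a confluence point. For each $y\neq x$, the pair $(x,y)$
belongs to split rectangles $V\times W$ with $\diam V$ arbitrarily small.
Moreover, $D(w,y)<D(w,x)+D(x,y)$ for all $w\neq x$ and $y\neq x$.
\end{lem}

\begin{proof}
Choose a neighborhood $W$ of $y$ in the base, at positive distance from
$x$, and a neighborhood $U$ of $x$ which avoids $W$ and $o$. For $y'\in W$,
the function $D(\cdot,y')-\rho$ is constant on a neighborhood of $x$ which
does not depend on $y'$. This proves the first claim. If the second failed,
$x$ would be interior to a geodesic from $w$ to $y$. Along this geodesic,
$D(\cdot,w)-D(\cdot,y)$ is strictly increasing, so it is not constant near
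$x$.
\end{proof}

Until the end of section \ref{fubini}, we work with the Liouville metric.
Statement (e) concerns a fixed point, whereas $m$ is singular with respect
to Lebesgue measure. To pass from one to the other, we express confluence
by events which depend only on annuli.

\begin{prop}\label{confluence}
Almost surely, $m$-almost every point is a confluence point.
\end{prop}

\begin{proof}
Given $0<r_0<r_1<1<r_2$, let us say that a length metric $D'$ \emph{splits
at} $(x,s)$ if the function
$$
(u,w)\longmapsto D'\big(u,w\,;A(x,sr_0,sr_2)\big),
\qquad |u-x|=sr_1,\quad |w-x|=s,
$$
is of the form $a(u)+b(w)$. Assume that $D$ splits at $(x,s)$, and let
$x'\in B(x,sr_1)$ and $y\notin B(x,s)$. A geodesic from $x'$ to $y$ contains
an arc which joins the two circles and stays between them. Hence
$$
D(x',y)=\inf_u\big(D(x',u)+a(u)\big)+\inf_w\big(b(w)+D(w,y)\big).
$$
It follows that $x$ is a confluence point if $D$ splits at $(x,2^{-k})$ for
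infinitely many $k$.

We claim that the radii can be chosen so that $D_h$ splits at $(0,1)$ with
positive probability. Apply (e) to $U=B(0,1)$. If $r_1$ is small, then with
probability at least $3/4$ there is a point $z$ such that
$D(u,w)=D(u,z)+D(z,w)$ for $|u|=r_1$ and $|w|=1$. Next apply (e) to
$U=B(0,r_1)$. A geodesic with both ends outside $U$ cannot enter $U'$, since
it would visit twice the point given by (e). Finally, the geodesics between
the two circles remain in a bounded set, by (a). So if $r_0$ is small and
$r_2$ is large, they all lie in $A(0,r_0,r_2)$ with probability at least
$3/4$. This proves the claim.

Consider now the metric $D'=|\cdot|^{-\xi\gamma}\cdot D_h$ on
$\C\setminus\{0\}$. On $A(0,r_0,r_2)$, the function $-\gamma\log|\cdot|$
agrees with a compactly supported Lipschitz function. By (a) and the
Cameron--Martin theorem, $D'$ splits at $(0,1)$ with a probability $q>0$.
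Splitting is insensitive to constant factors. By scaling, $D'$ splits at
$(0,2^{-k})$ with the same probability $q$ for each $k$. It therefore splits
for infinitely many $k$ with probability at least $q$. This event depends
only on the germ of $h$ modulo constants, so it has probability one by (d).

By the formula in (c), it remains to consider the field
$h+\gamma G(x,\cdot)$ for Lebesgue almost every $x$. Apply (a) to a countable
family of open sets. It shows that, away from $x$, the internal metrics of
this field are those of $e^{\xi\gamma G(x,\cdot)}\cdot D_h$. The function
$G(x,\cdot)+\log|\cdot-x|$ is Lipschitz. By translation invariance and the
Cameron--Martin theorem, the previous paragraph gives almost sure splitting
at $(x,2^{-k})$ for infinitely many $k$.
\end{proof}

We also need the size of distances near a typical point. Let $K_n$ be the
set of points $x$ with $|x|\leq n$ whose Euclidean distance to the origin
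and to the unit circle is at least $1/n$. By (c), the union of the $K_n$
almost surely has full $m$-measure.

\begin{defn}
Let $0<\eta<\chi$. A point $x\in K_n$ is \emph{$(\eta,n)$-regular} if, for
all $r\leq1/n$:
\begin{itemize}
\item[(R1)] $r^{\alpha+\eta}\leq m(B(x,r))\leq r^{\alpha-\eta}$;
\item[(R2)] each path which joins the two boundary circles of $A(x,r,2r)$
has $D$-length at least $r^{\chi+\eta}$;
\item[(R3)] each such path contains a point $w$ with
$D(x,w)\leq r^{\chi-\eta}$.
\end{itemize}
\end{defn}

\begin{lem}\label{regular}
Almost surely, for each $\eta$, $m$-almost every point is
$(\eta,n)$-regular for some $n$. If $x$ and $x'$ are $(\eta,n)$-regular and
$|x-x'|\leq r\leq1/(4n)$, then
\begin{equation}\label{holder}
D(x,x')\leq2(4r)^{\chi-\eta}.
\end{equation}
\end{lem}

\begin{proof}
Property (R1) is in (c). For an annulus $A(z,ar,br)$, consider the distance
between its boundary circles, and the least length of a loop in it which
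separates them. Such a loop can be assembled from crossings of finitely
many overlapping rectangles. Apply (b) with $r=1/j$, with $M$ an arbitrarily
small power of $j$, and with $z$ in a bounded part of the grid of mesh
$r^2$. By the Borel--Cantelli lemma, for all rational $0<a<b$, the first
quantity equals $r^{\xi Q+o(1)}e^{\xi h_r(z)}$ and the second is at most of
this size, uniformly in $z$.

Let $x$ satisfy $h_r(x)=(\gamma+o(1))\log(1/r)$. An annulus centered at $x$
lies between two grid annuli of nearly the same radii. By (d), for fixed
$a<b$ and $r\to0$, the distance across $A(x,ar,br)$ is $r^{\chi+o(1)}$, and
this annulus contains a separating loop of length at most $r^{\chi+o(1)}$.
This gives (R2). For each $i\geq0$, take such a loop in
$A(x,2^{-i}r,2^{1-i}r)$, and a shortest crossing of
$A(x,2^{-i-1}r,2^{1-i}r)$. The union of these curves is connected,
accumulates at $x$, and has total length at most $r^{\chi+o(1)}$. Each path
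across $A(x,r,2r)$ meets the first loop, which gives (R3).

For the last statement, (R3) at $x'$ provides a point $w$ with
$|w-x'|\geq4r$ and $D(x',w)\leq(4r)^{\chi-\eta}$. A geodesic from $x'$ to
$w$ crosses $A(x,r,2r)$, and we conclude with (R3) at $x$.
\end{proof}

\section{Fubini theorem for metric spheres}\label{fubini}

In this section $\rho=D_h(0,\cdot)$. We bound the area of a small set in
terms of the measure of the set of radii of the spheres that it meets.

\begin{prop}\label{coarea}
Let $0<\kappa<\alpha-\chi$. Almost surely, there are Borel sets $G_j$ whose
union has full $m$-measure and such that
$$
m(K)\leq2^{-\kappa k}\Leb(\rho(K))
$$
for each $k\geq j$ and each compact set $K\subset G_j$ of Euclidean diameter
less than $2^{-k}$.
\end{prop}

Together with Proposition \ref{confluence}, the following consequence proves
Proposition \ref{lqg}.

\begin{cor}
Almost surely, the Fubini property and the non-degeneracy hold.
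\end{cor}

\begin{proof}
We use Proposition \ref{coarea} for all rational $\kappa$. By inner
regularity, it is enough to treat compact sets $K$ contained in some $G_j$.

Assume that $\rho$ is injective on $K$. Cut $K$ into finitely many Borel
pieces of diameter less than $2^{-k}$, and choose a compact subset of each
piece. The images of these subsets are disjoint. Their total $m$-measure is
thus at most $2^{-\kappa k}\Leb(\rho(K))$. The same bound follows for
$m(K)$, and we let $k\to\infty$.

Assume now that $|\rho(x)-\rho(x')|\leq CD(x,x')^p$ on a set of positive
measure, with $p>1$. Since $\alpha-\chi+p\chi>\alpha$, we can choose
$\kappa$ and $\eta$ so that
$$
\kappa+p(\chi-\eta)>\alpha+\eta.
$$
Our set contains a compact set $K\subset G_j$ of positive measure which
consists of $(\eta,n)$-regular points, for some $j$ and $n$. By the
differentiation theorem of Besicovitch, $K$ has a point $x$ of density one
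for $m$ and Euclidean discs. For small dyadic $r$, (R1), Proposition
\ref{coarea} and \eqref{holder} give
$$
\tfrac12r^{\alpha+\eta}\leq m\big(K\cap\overline{B(x,r)}\big)
\leq C'r^{\kappa+p(\chi-\eta)},
$$
which is absurd.
\end{proof}

The rest of the section proves Proposition \ref{coarea}. We follow the
second moment method for occupation densities, see \cite{GH}. The two-point
estimate is obtained by varying the field along a bump function, a device
used in \cite{MQ} to prove uniqueness of geodesics. On the Brownian sphere,
the existence of an occupation density for the distance to the root is
known from the integrated super-Brownian excursion \cite{BJ}.

Fix $n$, and fix $\eta$ so small that
$$
\kappa':=\alpha-\eta-\frac{(\chi+\eta)(\chi+2\eta)}{\chi-\eta}>\kappa.
$$
Let $\mathcal R$ be the random set of $(\eta,n)$-regular points. For
$\delta=2^{-k}$, define $\sigma$ and $L$ by
$$
\sigma^{\chi-\eta}=\delta^{\chi+2\eta},\qquad L=\sigma^{\chi+\eta},
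\qquad\text{so that}\quad \delta^{\alpha-\eta}/L=\delta^{\kappa'}.
$$
For $k$ larger than a deterministic $k_0$, we have
\begin{equation}\label{scales}
4\delta<1/n,\qquad 22\sigma<\delta/6,\qquad
(\delta/6)^{\chi+\eta}-(11\sigma)^{\chi-\eta}>L.
\end{equation}

\begin{lem}\label{twopoint}
There is a constant $C$ such that, for all $k>k_0$ and $\epsilon>0$,
$$
\E\int_{\mathcal R}m\big\{y:\ \delta\leq|y-x|<2\delta,\
|\rho(y)-\rho(x)|\leq\epsilon\big\}\,dm(x)\leq C\epsilon\,\delta^{\kappa'}.
$$
\end{lem}

\begin{proof}
By (R1), the left side is at most $(2\delta)^{\alpha-\eta}\bar m(K_n)$. This
is enough if $\epsilon\geq L/4$. We now assume $\epsilon<L/4$.

Partition the plane into squares of side $\sigma$. Let $S$ be one which
meets $K_n$, let $z$ be its center, and set
$Y=\{y:\delta/2\leq|y-z|\leq3\delta\}$. For $x\in S$, the set $Y$ contains
the points with $\delta\leq|y-x|<2\delta$, and is contained in
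$A(x,\delta/3,4\delta)$.

Fix a smooth function $\varphi_0$ with values in $[0,1]$, supported in
$A(0,2,10)$ and equal to $1$ on $A(0,3,9)$. Set
$\varphi=\varphi_0((\cdot-z)/\sigma)$. This function vanishes on $S$, on $Y$
and on the unit circle. For $x\in S$, it is supported in $B(x,11\sigma)$ and
equals $1$ on the closure of $A(x,4\sigma,8\sigma)$. We can write
$$
h=h^\perp+\tau\varphi,
$$
where $\tau$ is a Gaussian variable independent of $h^\perp$. The Dirichlet
energy is invariant under dilations, so the variance of $\tau$ depends only
on $\varphi_0$.

We condition on $h^\perp$, and denote by $D_t$ and $\rho_t$ the objects
associated with $h^\perp+t\varphi$. We consider only those $t$, of full
measure, for which the almost sure statements of (a) and (c) hold. The
restriction of the area measure to $S\cup Y$ does not depend on $t$. For
$x\in S$ and $y\in Y$, let $J(x,y)$ be the set of those $t$ for which $x$ is
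$(\eta,n)$-regular and $|\rho_t(x)-\rho_t(y)|\leq\epsilon$. We claim that
\begin{equation}\label{diam}
\diam J(x,y)\leq\frac{4\epsilon}{\xi L}.
\end{equation}

Let us first show that, for $t\in J(x,y)$, a $D_t$-geodesic from $0$ to $y$
avoids $B(x,11\sigma)$. Otherwise it crosses $A(x,11\sigma,22\sigma)$. By
(R3), it contains a point $w$ with $|w-x|\leq22\sigma$ and
$D_t(w,x)\leq(11\sigma)^{\chi-\eta}$. Between $w$ and $y$ it crosses
$A(x,\delta/6,\delta/3)$. Using (R2) and \eqref{scales}, we get
$$
\rho_t(y)=\rho_t(w)+D_t(w,y)
\geq\rho_t(x)-(11\sigma)^{\chi-\eta}+(\delta/6)^{\chi+\eta}
>\rho_t(x)+L,
$$
which contradicts $t\in J(x,y)$.

Now let $s<t$ belong to $J(x,y)$. We have $D_t\geq D_s$, and a
$D_s$-geodesic from $0$ to $y$ has the same length for both metrics. Hence
$\rho_t(y)=\rho_s(y)$. On the other hand, a $D_t$-geodesic from $0$ to $x$
crosses $A(x,4\sigma,8\sigma)$, where $\varphi=1$. By (R2), this crossing
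has $D_t$-length at least $L$. Measuring the same path with $D_s$, we obtain
$$
\big(1-e^{-\xi(t-s)}\big)L\leq\rho_t(x)-\rho_s(x)\leq2\epsilon.
$$
Since $2\epsilon/L<1/2$, this implies \eqref{diam}.

The variable $\tau$ has a bounded density, so it belongs to $J(x,y)$ with
conditional probability at most $C\epsilon/L$. By (R1), all the sets
$J(x,y)$ are empty unless $m(Y)\leq(4\delta)^{\alpha-\eta}$. We integrate
over $S\times Y$. The conditional expectation of the contribution of
$\mathcal R\cap S$ is then at most
$$
C\,\frac\epsilon L\,(4\delta)^{\alpha-\eta}\,m(S).
$$
It remains to take expectations and to sum over the squares, which all lie
in $B(0,n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coarea}]
With $\epsilon$ running over the powers of $1/2$, set
$$
\ell_k(x)=\liminf_{\epsilon\to0}\frac1\epsilon\,
m\big\{y\in B(x,2^{-k}):|\rho(y)-\rho(x)|\leq\epsilon\big\}.
$$
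The measure $m$ has no atoms. Summing Lemma \ref{twopoint} over the scales
below $2^{-k}$ and using Fatou's lemma, we get
$\E\int_{\mathcal R}\ell_k\,dm\leq C2^{-\kappa'k}$ for $k>k_0$. Since
$\kappa'>\kappa$, the series $\sum_{k>k_0}2^{\kappa k}\ell_k(x)$ almost
surely converges for $m$-almost every $x\in\mathcal R$. This holds for each
$n$. By Lemma \ref{regular}, the union of the sets
$$
G_j=\{x:\ell_k(x)\leq2^{-\kappa k}\text{ for all }k\geq j\}
$$
has full measure.

Let $K\subset G_j$ be compact, of diameter less than $2^{-k}$, with
$k\geq j$. At each point of $\rho(K)$, the lower derivative of the measure
$\rho_\sharp(m|_K)$ with respect to Lebesgue measure is at most
$2^{-\kappa k}$. By \cite[Lemma 2.13]{Ma}, this measure gives to $\rho(K)$ a
mass at most $2^{-\kappa k}\Leb(\rho(K))$. This mass is $m(K)$.
\end{proof}

\section{From plans to maps}\label{maps}

We return to an arbitrary confluent space, and prove Theorem \ref{pure} and
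then Theorem \ref{abstract}.

\begin{lem}\label{atomless}
Let $\lambda\ll m$ be a finite nonzero measure. Almost all its conditional
probabilities $\lambda_r$ on the spheres $\{\rho=r\}$ have no atoms. There
is a Borel function $u:X\to[0,1]$ which, under the normalized measure
$\lambda$, is uniformly distributed and independent of $\rho$.
\end{lem}

\begin{proof}
The Borel set $\{x:\lambda_{\rho(x)}(\{x\})>0\}$ meets each sphere in a
countable set. By the Lusin--Novikov theorem, it is a countable union of
Borel sets on which $\rho$ is injective. The Fubini property shows that it
is negligible, which is the first claim. For the second, choose a Borel
injection $\iota:X\to[0,1]$ and set
$u(x)=\lambda_{\rho(x)}\{\iota\leq\iota(x)\}$.
\end{proof}

The next lemma is a purification result of the type of \cite{DWW}. We prove
it with the extreme point argument of Lindenstrauss \cite{Li}.

\begin{lem}\label{partition}
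Let $\lambda\ll m$ be a finite measure, and let $V_i$ be a sequence of
Borel sets. Let $f_i$ be Borel functions with $0\leq f_i\leq1_{V_i}$ and
$\sum_if_i=1$ almost everywhere for $\lambda$. Then there are disjoint Borel
sets $A_i\subset V_i$, which cover $\lambda$-almost all of $X$, such that
$\rho_\sharp(\lambda|_{A_i})=\rho_\sharp(f_i\lambda)$ for each $i$.
\end{lem}

\begin{proof}
Consider the sequences $(g_i)$ of elements of $L^\infty(\lambda)$ such that
$$
0\leq g_i\leq1_{V_i},\qquad\sum_ig_i\leq1,\qquad
\rho_\sharp(g_i\lambda)=\rho_\sharp(f_i\lambda).
$$
They form a nonempty convex set, which is compact for the product of the
weak-$*$ topologies. Comparing total masses shows that they all satisfy
$\sum_ig_i=1$. Let $(g_i)$ be an extreme point. It is enough to prove that
the $g_i$ are indicator functions.

If they are not, there are $i\neq j$, $c>0$ and a set $B\subset V_i\cap V_j$
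of positive measure on which $g_i\geq c$ and $g_j\geq c$. Let $u$ be given
by Lemma \ref{atomless} for $\lambda|_B$, and set $\psi=c\,(2u-1)1_B$. This
function is not zero, and $\rho_\sharp(\psi\lambda)=0$. We can replace
$(g_i,g_j)$ by $(g_i\pm\psi,g_j\mp\psi)$ without leaving the convex set,
which contradicts extremality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
Write $\mu_\Delta=\mu|_Z$, and set $T=\id$ on $Z$. The part of $\pi$ outside
the diagonal has first marginal $\lambda=\mu|_{X\setminus Z}$. Fix
$\epsilon>0$. By Lemma \ref{split}, this part is a countable sum of nonzero
measures $\pi_i$, where $\pi_i$ is concentrated on a split rectangle
$V_i\times W_i$ with $\diam V_i\leq\epsilon$. Let $f_i\lambda$ be the first
marginal of $\pi_i$, and let $A_i$ be given by Lemma \ref{partition}.

Let $u_i$ be given by Lemma \ref{atomless} for $\lambda|_{A_i}$. Choose a
Borel map $\Theta_i:\R\times[0,1]\to W_i$ such that $\Theta_i(r,\cdot)$
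sends Lebesgue measure to the conditional law of $y$ given $\rho(x)=r$
under $\pi_i$. Conditional quantile functions provide such a map, after a
Borel identification of $W_i$ with a subset of $[0,1]$. We define
$$
T(x)=\Theta_i\big(\rho(x),u_i(x)\big)\qquad\text{for }x\in A_i.
$$
The image of $\lambda|_{A_i}$ by $(\rho,T)$ equals the image of $\pi_i$ by
$(x,y)\mapsto(\rho(x),y)$. On $V_i\times W_i$, the distance $D(x,y)$ is a
function of $(\rho(x),y)$. Summing over $i$ gives the required equality of
laws.

Finally, the measures $\pi_i$ and $(\id,T)_\sharp(\lambda|_{A_i})$ have the
same second marginal, and both are concentrated on $V_i\times X$. The
integrals of a bounded $1$-Lipschitz function against $\pi$ and against
$(\id,T)_\sharp\mu$ therefore differ by at most $\epsilon$.
\end{proof}

It remains to decide which optimal plans are sorted.

\begin{prop}\label{sorted}
Let $\pi$ be a transport plan, with $\mu\ll m$. If its support satisfies
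\eqref{mono} for some $p>1$, or \eqref{monoinf}, then $\pi$ is sorted. If
its support satisfies \eqref{mono} for some $p\leq1$, then
$\mu_\Delta=\min(1,d\nu/d\mu)\,\mu$.
\end{prop}

\begin{proof}
Let $\Gamma=\supp\pi$. In the first case, assume that $\pi$ is not sorted.
Then $\mu_\Delta$ and $\mu-\mu_\Delta$ are not mutually singular. By Lemma
\ref{split}, there are a split rectangle $V\times W$ and a Borel set
$A\subset V$ of positive measure with the following property: for each
$x\in A$, the set $\Gamma$ contains $(x,x)$, and contains $(x,y)$ for some
$y\in W$.

Let $x,x'\in A$ with $\rho(x)\geq\rho(x')$. We compare the points $(x,y)$
and $(x',x')$ of $\Gamma$, and recall that
$D(x,y)-D(x',y)=\rho(x)-\rho(x')$. From \eqref{mono} we get
$$
p\,D(V,W)^{p-1}\big(\rho(x)-\rho(x')\big)
\leq D(x,y)^p-D(x',y)^p\leq D(x,x')^p.
$$
From \eqref{monoinf} and $D(V,W)>\diam V$ we get $D(x,y)\leq D(x',y)$, hence
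$\rho(x)=\rho(x')$. Both conclusions contradict the non-degeneracy.

Now let $p\leq1$. It is enough to prove that $\mu-\mu_\Delta$ and
$\nu-\mu_\Delta$ are mutually singular. These are the marginals of the part
of $\pi$ outside the diagonal. If they are not singular, there are a
confluence point $x\neq o$ and points $w,y\neq x$ such that $(w,x)$ and
$(x,y)$ belong to $\Gamma$. Then
$$
\big(D(w,x)+D(x,y)\big)^p\leq D(w,x)^p+D(x,y)^p\leq D(w,y)^p,
$$
in contradiction with Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
For $1<p<\infty$ every optimal plan is sorted, and for $p=\infty$ so is the
optimal plan constructed in section \ref{plan}. Theorem \ref{pure} gives the
existence and the approximation stated in (i).

To finish the proof of (i), let $1<p<\infty$, and let $\Gamma$ be the
support of the average of an optimal plan and of $(\id,T)_\sharp\mu$. This
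average is optimal, hence sorted. So we only have to prove that, for almost
every $x$, all the points $y\neq x$ with $(x,y)\in\Gamma$ are at the same
distance from $x$. Consider two split rectangles $V\times W$ and
$V'\times W'$. On $(V\cap V')\times(W\cup W')$ we can write
$D(x,y)=\rho(x)+b(y)$. For two points $(x,y)$ and $(x',y')$ of $\Gamma$ in
this set, \eqref{mono} and strict convexity give
$$
\rho(x)<\rho(x')\ \Longrightarrow\ b(y)\geq b(y').
$$
A value of $\rho$ which is associated with two values of $b$ thus determines
an open interval, and these intervals are disjoint. There are only countably
many such values of $\rho$, and the corresponding spheres are negligible. We
conclude with Lemma \ref{split}, since there are countably many pairs of
rectangles.

For $p\leq1$, Proposition \ref{sorted} shows that an optimal plan is sorted
if and only if $\mu\{0<d\nu/d\mu<1\}=0$. Plans induced by maps are sorted,
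so this condition is necessary. It is sufficient by Theorem \ref{pure}. This
is (ii).

Finally, assume that $\nu\ll m$ and $\nu\neq\mu$. Let $\pi$ be an optimal
plan, induced by a map if this is possible. It has some mass outside the
diagonal. By Lemma \ref{split}, applied to the second variable, there is a
split rectangle $V\times W$ such that the restriction $\pi_0$ of $\pi$ to
$W\times V$ is not zero. On this set, $D(x,y)=b(x)+\rho(y)$. Let $\lambda$
be the second marginal of $\pi_0$, and define
$$
\pi_1=\int\delta_x\otimes\lambda_{\rho(y)}\,d\pi_0(x,y).
$$
The measures $\pi_0$ and $\pi_1$ have the same marginals, and give the same
distribution to $D$. Hence $\pi'=\pi-\pi_0+\pi_1$ is optimal. By Lemma
\ref{atomless}, $\pi_1$ gives no mass to any graph, so $\pi'$ is not induced
by a map. If $\pi$ is induced by a map, then $\pi'$ is sorted, because the
two plans agree on the diagonal. By Theorem \ref{pure}, $\pi'$ is then a
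limit of plans induced by optimal maps, and these must be infinite in
number. This proves (iii), and completes the proofs of Theorems
\ref{abstract} and \ref{main}.
\end{proof}

\end{document}
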